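\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\tb}{{\tt b}}
\newcommand{\cB}{\mathcal B}
\newcommand{\poi}[2]{\left\{#1;#2\right\}}

\begin{document}

\title{A short proof of the global Nekhoroshev theorem for time dependent
Hamiltonians on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bambusi: under a smooth, time
dependent, subquadratic perturbation of the free motion on $\T^d$, the
actions grow more slowly than any power of time. The tools are averaging
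along a periodic flow and Dirichlet's approximation theorem. The geometry of
resonances is replaced by a single almost conserved quantity, which is a
maximum of finitely many adiabatic invariants.
\end{abstract}

\section{Introduction}

Consider the Hamiltonian
\begin{equation}\label{hami}
H=\frac{\|p\|^2}{2}+P(p,x,t)\ ,\qquad (p,x)\in\R^d\times\T^d\ ,\quad
\T:=\R/2\pi\Z\ ,
\end{equation}
where $P$ is smooth and grows at most like $\|p\|^{\tb}$, with $\tb<2$. No
periodicity in $t$ is assumed. A charged particle in a time dependent
electromagnetic field is of this type. Bambusi \cite{Bam24} proved that, for
every $\epsilon>0$, all solutions satisfy
$\|p(t)\|=O(|t|^\epsilon)$ as $|t|\to\infty$. We give here a simpler,
self-contained proof of his theorem.

The main point is an estimate of Nekhoroshev type \cite{Nek77}: for large $R$,
the time needed to go from $\|p\|=R$ to $\|p\|=2R$ exceeds any fixed power of
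$R$. In \cite{Bam24}, which builds on \cite{BL21}, this is obtained from a
global resonant normal form, a decomposition of the action space into zones,
blocks and fast drift planes, and an induction on the multiplicity of the
resonances.

For bounded analytic potentials, exponentially long times had been obtained by
Giorgilli and Zehnder \cite{GZ92}. Bounemoura \cite{Bou13} observed that a
rescaling turns their problem into a nearly integrable one with slow time
dependence. He also indicated how proofs designed for steep Hamiltonians
extend to that setting, including the case of finite smoothness. One proof
for steep Hamiltonians, due to Bounemoura and Niederman \cite{BN12}, uses only
periodic averagings, but it composes up to $d$ of them, along independent
frequencies which are selected successively along the solution. See also
\cite{FW14} for slow time dependence in the convex case.

Our starting point is Lochak's method \cite{Loc92,LN92}. Dirichlet's theorem
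covers the action space by small balls, centred at periodic frequencies
$\omega$, and in each ball averaging over one angle shows that $\omega\cdot p$
is an adiabatic invariant. In the autonomous case, convexity and conservation
of energy then keep the solution near $\omega$. For \eqref{hami} this last step
is not available. The obstruction is pointed out in \cite{Bou13}, and the
adaptation of Lochak's proof to \eqref{hami} is left open in \cite{Bam24}.

We do not try to keep the solution in one ball. If $r_\omega$ denotes the size
of the ball centred at $\omega$, we consider, up to small corrections, the
convex piecewise affine function
\begin{equation}\label{idea}
\max_{\omega}\left[\,2\omega\cdot p-\|\omega\|^2+(d+1)r_\omega^2\,\right]
=\|p\|^2+\max_\omega\left[\,(d+1)r_\omega^2-\|p-\omega\|^2\,\right]\ .
\end{equation}
Since the balls cover, the maximum on the right is nonnegative. Hence it can
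only be attained at an $\omega$ which is close to $p$, and there
$\omega\cdot p$ is almost conserved. So \eqref{idea} is almost conserved, however
often the solution passes from one ball to another.

The averaging lemma and the covering are classical, and the treatment of time
as a slow variable is as in \cite{Bou13}. The regions where \eqref{idea} is affine
are the cells of a power diagram \cite{Aur87}, and taking a maximum of Lyapunov
functions is a familiar device in control theory. What is new, as far as we
know, is the use of \eqref{idea} as a substitute for the energy.

\section{Main Result}

We write $\langle y\rangle:=\sqrt{1+\|y\|^2}$, with $\|\cdot\|$ the Euclidean
norm.

\begin{definition}
A smooth real function $P$ belongs to $C^\infty_b(\R;S^\tb_1)$ if, for all
$j\in\N$ and $\alpha,\beta\in\N^d$, there is a constant $C_{j,\alpha,\beta}$
such that
\begin{equation}\label{symbol}
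\left|\partial_t^j\partial_x^\alpha\partial_p^\beta P(p,x,t)\right|\leq
C_{j,\alpha,\beta}\langle p\rangle^{\tb-|\beta|}\quad\text{on }
\R^d\times\T^d\times\R\ .
\end{equation}
\end{definition}

\begin{theorem}\label{main}
Let $P\in C^\infty_b(\R;S^\tb_1)$, $\tb<2$. For every $\epsilon>0$ there is
$R_\epsilon\geq1$ with the following property. Every solution of the Hamilton
equations of \eqref{hami} is global and, with $p_0:=p(0)$ and
$\rho:=\max\{\|p_0\|,R_\epsilon\}$, satisfies
\begin{equation}\label{main.est}
\|p(t)\|\leq 2\rho\left\langle\frac{t}{\rho}\right\rangle^\epsilon\ ,\qquad
\forall t\in\R\ .
\end{equation}
\end{theorem}

For $\|p_0\|\geq R_\epsilon$ this is Theorem 2.3 of \cite{Bam24}, with the
constant $2$ in place of $16$. Since $1\leq\rho\leq R_\epsilon(1+\|p_0\|)$, we
also recover Corollary 2.4 of that paper.

\begin{corollary}
Under the same assumptions, every solution satisfies
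$\|p(t)\|\leq 2R_\epsilon(1+\|p_0\|)\langle t\rangle^\epsilon$ for all $t\in\R$.
\end{corollary}

The electromagnetic Hamiltonian $\frac12\|p-A(x,t)\|^2+\varphi(x,t)$ is covered,
with $\tb=1$, as soon as $A$ and $\varphi$ are bounded together with all their
derivatives.

\section{Analytic Part}

Increasing $\tb$ if necessary, we assume $0\leq\tb<2$. We fix an integer
$N\geq1$ and work in the region where $\|p\|$ is of order $R$. We write
$a\lesssim b$ for $a\leq Cb$. The constant $C$, as well as the threshold implicit
in the words ``$R$ large'', depends only on $d$, $N$, $\tb$ and the constants
in \eqref{symbol}. Set
\[
\mu:=\frac{2-\tb}{2d+3}\ ,\qquad Q:=\lfloor R^{\mu}\rfloor\ ,
\]
so that $Q$ is a large integer when $R$ is large.

\begin{definition}
Let $\Omega$ be the finite set of the vectors
\[
\omega=\frac Rq\,k\ ,\qquad k\in\Z^d\ ,\quad q\in\{1,\dots,Q^d\}\ ,\qquad
\text{such that}\quad \frac R2\leq\|\omega\|\leq3R\ .
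\]
For $\omega\in\Omega$ we take the representation with the smallest $q$, and we
put $r_\omega:=R/(qQ)$.
\end{definition}

Since $r_\omega\geq R/Q^{d+1}$ and $Q^{2d+3}\leq R^{2-\tb}$, we have
\begin{equation}\label{radii}
\omega=Qr_\omega k\ ,\qquad QR^{\tb}\leq r_\omega^2\ ,\qquad
1\leq r_\omega\leq R/Q\ .
\end{equation}
The aim of this section is to attach an adiabatic invariant to each $\omega$.

\begin{theorem}[Adiabatic invariants]\label{adiabatic}
Let $R$ be large, let $\omega\in\Omega$ and let $(p(t),x(t))$ be a solution.
There is a $C^1$ function $I_\omega(t)$, defined on the same time interval as
the solution, such that
\begin{align}
\label{close}
\Bigl|I_\omega(t)-\|p(t)\|^2+\|p(t)-\omega\|^2\Bigr|&\leq r_\omega^2
&&\text{for all }t\ ,\\
\label{slow}
|\dot I_\omega(t)|&\leq R^{-N}
&&\text{if }\ \|p(t)-\omega\|^2\leq(d+2)r_\omega^2\ .
\end{align}
\end{theorem}

\subsection{Averaging along a periodic flow}

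We work in the extended phase space
$\R^d\times\R\times\T^d\times\R\ni(u,E,x,\sigma)$, with Poisson bracket
\[
\poi fg:=\partial_xf\cdot\partial_ug-\partial_uf\cdot\partial_xg
+\partial_\sigma f\,\partial_Eg-\partial_Ef\,\partial_\sigma g\ .
\]
Functions on this space may depend on parameters. We write $f\in\cB$ if $f$ is
smooth, and $f$ and each of its derivatives are bounded on the whole space,
uniformly in the parameters. If $g\in\cB$, its Hamiltonian flow $\Phi^\tau$ is
globally defined. Gronwall's lemma, applied to the variational equations, then
shows that $f\circ\Phi^\tau\in\cB$ for $f\in\cB$, uniformly in $|\tau|\leq1$.

The next lemma is the usual one phase averaging; see \cite{Nei84,Loc92} and,
for the form of the remainder, \cite{Pos93}.

\begin{lemma}\label{averaging}
Fix integers $1\leq m\leq M$. Let $k\in\Z^d$ and $\eta\in(0,1]$ be among the
parameters, and let
\[
K=L+\eta Z+\eta^mf\ ,\qquad L:=k\cdot u\ ,\qquad \poi LZ=0\ ,
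\]
where $f$ and the first derivatives of $Z$ belong to $\cB$. Then there is a
smooth function $J$ such that, on the whole space,
\[
|J-L|\leq C\eta^m\ ,\qquad |\poi JK|\leq C\|k\|\eta^M\ .
\]
The constant $C$ depends only on $d$, $M$ and the bounds on $f$, on $\nabla Z$
and on their derivatives.
\end{lemma}

\begin{proof}
We use descending induction on $m$. For $m=M$ take $J=L$, since
$\poi LK=-\eta^Mk\cdot\partial_xf$. For $m<M$ define
\[
\bar f:=\frac1{2\pi}\int_0^{2\pi}f(u,E,x+sk,\sigma)\,ds\ ,\qquad
g:=\frac1{2\pi}\int_0^{2\pi}s\,f(u,E,x+sk,\sigma)\,ds\ .
\]
Both functions are in $\cB$, with bounds independent of $k$. We have
$\poi L{\bar f}=0$ and, integrating by parts in $s$,
\begin{equation}\label{homological}
\poi Lg=-k\cdot\partial_xg=\bar f-f\ .
\end{equation}
Let $\Phi^\tau$ be the flow of $\eta^mg$, and put
$f_\tau:=\tau f+(1-\tau)\bar f$. By \eqref{homological},
\[
\frac d{d\tau}\left[(L+\eta Z+\eta^mf_\tau)\circ\Phi^\tau\right]
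=\eta^{m+1}\poi{Z+\eta^{m-1}f_\tau}{g}\circ\Phi^\tau\ .
\]
Integrating over $[0,1]$ we find $K\circ\Phi^1=L+\eta Z_++\eta^{m+1}f_+$, where
\[
Z_+:=Z+\eta^{m-1}\bar f\ ,\qquad
f_+:=\int_0^1\poi{Z+\eta^{m-1}f_\tau}{g}\circ\Phi^\tau\,d\tau\ .
\]
Thus $K\circ\Phi^1$ satisfies the assumptions with $m+1$ in place of $m$. Let
$J_+$ be the corresponding function, and set $J:=J_+\circ\Phi^{-1}$. Since
$\Phi^1$ is canonical, $\poi JK=\poi{J_+}{K\circ\Phi^1}\circ\Phi^{-1}$, which
gives the second estimate. The first one follows from
$|J_+-L|\leq C\eta^{m+1}$ and from
$|L\circ\Phi^{-1}-L|\leq\eta^m\sup|\bar f-f|$, a consequence of
\eqref{homological}.
\end{proof}

\subsection{Proof of Theorem \ref{adiabatic}}

Write $r=r_\omega$. Fix $\chi\in C^\infty_c(\R^d)$ equal to $1$ in a
neighbourhood of the ball $\|u\|^2\leq d+2$, and define
\[
Z:=E+\chi(u)\frac{\|u\|^2}2\ ,\qquad
f:=\frac Q{r^2}\,\chi(u)\,P\Bigl(\omega+ru,x,\frac\sigma r\Bigr)\ .
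\]
Clearly $\poi LZ=0$, and the first derivatives of $Z$ are in $\cB$. For $R$ large
and $u\in\operatorname{supp}\chi$ we have $R/4\leq\|\omega+ru\|\leq4R$, because
$r\leq R/Q$. Hence, by \eqref{symbol} and \eqref{radii},
\[
\left|\partial_\sigma^j\partial_x^\alpha\partial_u^\beta
\left[P\Bigl(\omega+ru,x,\frac\sigma r\Bigr)\right]\right|
\leq C'_{j,\alpha,\beta}\,r^{|\beta|-j}R^{\tb-|\beta|}
\leq C'_{j,\alpha,\beta}\,R^\tb\leq C'_{j,\alpha,\beta}\,\frac{r^2}Q\ .
\]
So $f\in\cB$, uniformly in $R$ and $\omega$. Let $M$ be the smallest integer
with $\mu M>N+3$, and let $J$ be the function given by Lemma \ref{averaging}
for $K=L+Q^{-1}Z+Q^{-2}f$, that is, with $\eta=1/Q$ and $m=2$.

To the given solution we associate the curve $z(t)=(u(t),E(t),x(t),\sigma(t))$,
where
\[
u(t):=\frac{p(t)-\omega}r\ ,\qquad \sigma(t):=rt\ ,
\]
and $E(t)$ is a primitive of $-r^{-2}(\partial_tP)(p(t),x(t),t)$. We set
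\[
I_\omega(t):=\|\omega\|^2+2Qr^2J(z(t))\ .
\]
Since $\omega=Qrk$, we have
$\|p\|^2-\|p-\omega\|^2=\|\omega\|^2+2Qr^2L$. Therefore the left hand side of
\eqref{close} is $2Qr^2|J-L|\lesssim r^2/Q$, and \eqref{close} holds for $R$
large.

In the region where $\chi=1$ we have
\[
QrK=\omega\cdot u+rE+r\frac{\|u\|^2}2
+\frac1rP\Bigl(\omega+ru,x,\frac\sigma r\Bigr)\ ,
\]
and the Hamilton equations of this function are
\[
\dot x=\omega+ru+\partial_pP\ ,\quad \dot u=-\frac{\partial_xP}{r}\ ,\quad
\dot\sigma=r\ ,\quad \dot E=-\frac{\partial_tP}{r^2}\ .
\]
These are the equations satisfied by $z(t)$. Thus, whenever
$\|u(t)\|^2\leq d+2$,
\[
|\dot I_\omega|=2Qr^2\cdot Qr\,|\poi JK|\lesssim Qr^2\|\omega\|Q^{-M}
\lesssim R^{3-\mu M}\ .
\]
By the choice of $M$, this gives \eqref{slow} for $R$ large. \qed

\section{Geometric Part}

\subsection{The covering}

\begin{lemma}[Dirichlet]\label{dirichlet}
If $R$ is large and $R\leq\|p\|\leq2R$, there is $\omega\in\Omega$ such that
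$\|p-\omega\|^2\leq d\,r_\omega^2$.
\end{lemma}

\begin{proof}
Divide $\R^d/\Z^d$ into $Q^d$ cubes of side $1/Q$. Two of the points $jp/R$,
$j=0,\dots,Q^d$, lie in the same cube. Taking their difference, we find
$q\in\{1,\dots,Q^d\}$ and $k\in\Z^d$ with $\|qp/R-k\|\leq\sqrt d/Q$. Then
$\omega:=Rk/q$ satisfies $\|p-\omega\|\leq\sqrt d\,R/(qQ)$. For $R$ large this is
at most $R/2$, so $\omega\in\Omega$. Finally $R/(qQ)\leq r_\omega$, since
$r_\omega$ is defined by the smallest denominator.
\end{proof}

\subsection{An almost conserved quantity}

We can now prove the Nekhoroshev type estimate.

\begin{theorem}\label{nekho}
Let $R$ be large. If a solution satisfies $R\leq\|p(t)\|\leq2R$ for all
$t\in[t_1,t_2]$, then
\begin{equation}\label{nekho.est}
\Bigl|\|p(t_2)\|^2-\|p(t_1)\|^2\Bigr|\leq(d+2)\frac{R^2}{Q^2}
+\frac{t_2-t_1}{R^{N}}\ .
\end{equation}
\end{theorem}

\begin{proof}
For $t\in[t_1,t_2]$ define
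\[
F_\omega(t):=I_\omega(t)+(d+1)r_\omega^2\ ,\qquad
F(t):=\max_{\omega\in\Omega}F_\omega(t)\ .
\]
By \eqref{close}, for every $\omega\in\Omega$ we have
\begin{equation}\label{sandwich}
d\,r_\omega^2-\|p-\omega\|^2\ \leq\ F_\omega-\|p\|^2\ \leq\
(d+2)r_\omega^2-\|p-\omega\|^2\ .
\end{equation}
By Lemma \ref{dirichlet}, the left hand side is nonnegative for at least one
$\omega$. The right hand side never exceeds $(d+2)R^2/Q^2$. Hence
\begin{equation}\label{compare}
0\leq F(t)-\|p(t)\|^2\leq(d+2)\frac{R^2}{Q^2}\ .
\end{equation}
If $\omega$ realises the maximum at time $t$, then
$F_\omega(t)-\|p(t)\|^2\geq0$, and the second inequality in \eqref{sandwich}
forces $\|p(t)-\omega\|^2\leq(d+2)r_\omega^2$. So $|\dot F_\omega(t)|\leq R^{-N}$
by \eqref{slow}.

The function $F$ is Lipschitz, being the maximum of finitely many $C^1$
functions. Let $t\in(t_1,t_2)$ be a point where it is differentiable, and let
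$\omega$ realise the maximum at $t$. Then $F-F_\omega$ has a minimum at $t$, so
$\dot F(t)=\dot F_\omega(t)$. Thus $|\dot F|\leq R^{-N}$ almost everywhere, and
$|F(t_2)-F(t_1)|\leq R^{-N}(t_2-t_1)$. Together with \eqref{compare}, this gives
\eqref{nekho.est}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix an integer $N\geq1/\epsilon$. Choose $R_\epsilon\geq1$ such that, for all
$R\geq R_\epsilon$, Theorem \ref{nekho} applies and $Q^2\geq d+2$. Let $t$ be a
time at which the solution is defined, and put $R:=\|p(t)\|/2$. If $R\leq\rho$,
then \eqref{main.est} holds at $t$.

If $R>\rho$, then $R>R_\epsilon$ and $\|p_0\|<R$. So between $0$ and $t$ there is
a time interval on which $R\leq\|p\|\leq2R$, with $\|p\|=R$ at one end and
$\|p\|=2R$ at the other. By \eqref{nekho.est}, $3R^2\leq R^2+R^{-N}|t|$, and in
particular $R^N\leq|t|$. Since $\rho\geq1$, we conclude that
\[
\|p(t)\|=2R\leq2|t|^{1/N}\leq2\rho\left|\frac t\rho\right|^{1/N}
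\leq2\rho\left\langle\frac t\rho\right\rangle^\epsilon\ .
\]
This bound excludes blow up in finite time, so the solution is global.
\end{proof}

\begin{thebibliography}{Bam24}

\bibitem[Aur87]{Aur87} F.~Aurenhammer, Power diagrams: properties, algorithms
and applications, \emph{SIAM J. Comput.} 16 (1987), 78--96.

\bibitem[Bam24]{Bam24} D.~Bambusi, A global Nekhoroshev theorem for particles on
the torus with time dependent Hamiltonian, arXiv:2401.02822 (our numbering
refers to this text). See also: Bounds on the growth of energy for particles on
the torus with unbounded time dependent perturbations, \emph{J. Math. Phys.} 65
(2024), 082701.

\bibitem[BL20]{BL21} D.~Bambusi and B.~Langella, A simple proof for a $C^\infty$
Nekhoroshev theorem, arXiv:2002.06985.

\bibitem[BN12]{BN12} A.~Bounemoura and L.~Niederman, Generic Nekhoroshev theory
without small divisors, \emph{Ann. Inst. Fourier} 62 (2012), 277--324.

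\bibitem[Bou13]{Bou13} A.~Bounemoura, Effective stability for slow
time-dependent near-integrable Hamiltonians and application, \emph{C. R. Math.
Acad. Sci. Paris} 351 (2013); arXiv:1303.5045.

\bibitem[FW14]{FW14} A.~Fortunati and S.~Wiggins, Normal form and Nekhoroshev
stability for nearly integrable Hamiltonian systems with unconditionally slow
aperiodic time dependence, \emph{Regul. Chaotic Dyn.} 19 (2014), 363--373.

\bibitem[GZ92]{GZ92} A.~Giorgilli and E.~Zehnder, Exponential stability for time
dependent potentials, \emph{Z. Angew. Math. Phys.} 43 (1992), 827--855.

\bibitem[LN92]{LN92} P.~Lochak and A.~I.~Neishtadt, Estimates of stability time
for nearly integrable systems with a quasiconvex Hamiltonian, \emph{Chaos} 2
(1992), 495--499.

\bibitem[Loc92]{Loc92} P.~Lochak, Canonical perturbation theory via simultaneous
approximation, \emph{Russian Math. Surveys} 47 (1992), no.~6, 57--133.

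\bibitem[Nei84]{Nei84} A.~I.~Neishtadt, The separation of motions in systems with
rapidly rotating phase, \emph{J. Appl. Math. Mech.} 48 (1984), 133--139.

\bibitem[Nek77]{Nek77} N.~N.~Nekhoroshev, An exponential estimate of the time of
stability of nearly integrable Hamiltonian systems, \emph{Uspehi Mat. Nauk} 32
(1977), no.~6, 5--66.

\bibitem[P\"os93]{Pos93} J.~P\"oschel, Nekhoroshev estimates for quasi-convex
Hamiltonian systems, \emph{Math. Z.} 213 (1993), 187--216.

\end{thebibliography}

\end{document}
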